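\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\NN}{\mathbb N}
\newcommand{\cost}{\mathbf c}
\newcommand{\dost}{\mathbf d}
\newcommand{\limcost}{\underline{\mathbf c}}

\begin{document}

\title[Computing from fragments of $\Omega$]{Computing $K$-trivial sets from fragments of $\Omega$:\\ a short proof}
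\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg, Miller, Nies and Turetsky determined which $K$-trivial sets are computable from the bits of $\Omega$ at a computable set of positions, and when one such fragment computes all the $K$-trivials that another does. We derive their theorem from two short lemmas. The first says that no test capturing a Martin-L\"of random sequence shrinks faster than $\Omega-\Omega_n$. The second turns a lower bound on the probability of computing the initial segments of a $K$-trivial set into obedience to a cost function. The proof needs no difference tests, density theorems or smart sets, and no reduction to the c.e.\ case. The same tools give brief proofs of their theorems on c.e.\ sets in ML-degrees and on smart sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chaitin's $\Omega$ computes every $K$-trivial set. If we keep only the bits of $\Omega$ at the positions in an infinite computable set $R$, we obtain a Martin-L\"of (ML) random sequence $\Omega_R$, called a \emph{fragment} of $\Omega$, which in general computes only some of them. Greenberg, Miller, Nies and Turetsky \cite[Thms.\ 6.6 and 7.1]{GMNT} showed that these are the sets obeying a certain cost function $\cost_{\Omega,R}$. They also showed that $\Omega_R$ computes all the $K$-trivials below $\Omega_S$ exactly when $|S\cap m|-|R\cap m|$ is bounded above. For example, the even and the odd bits of $\Omega$ compute the same $K$-trivials.

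We give a simpler proof of this result, which is stated in full as Theorem~\ref{thm:main}.

\smallskip
\noindent\emph{The earlier proof.}
The hard part is to show that a $K$-trivial $A\leT\Omega_R$ obeys $\cost_{\Omega,R}$. The only proof we know of is the one in \cite{GMNT}, which first treats c.e.\ sets $A$. It uses the ravenous sets of Greenberg, Miller and Nies \cite{GMN}, a version of the hungry sets of Hirschfeldt, Nies and Stephan \cite{HNS} in which measure can be lost and has to be replaced. The outcome is a difference test. To show that this test is passed, one needs the theorem of Franklin and Ng \cite{FN} and a density theorem from \cite{BHMN}. The general case is then reduced to the c.e.\ case by two further results: each $K$-trivial lies below a c.e.\ set computed by the same randoms, and obedience to $\cost_{\Omega,R}$ is closed downward under $\leT$. Finally, comparing two fragments takes a second test construction and the existence of smart sets.

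\smallskip
\noindent\emph{The present proof.}
We work relative to $A$. No measure is then ever lost, and a greedy allocation yields a general inequality (Lemma~\ref{lem:rate}): nested, uniformly $A$-c.e.\ open sets $G_n$ that contain an $A$-random have measure at least $\Omega-\Omega_n$, up to a constant factor. Applied to a product, this shows that $\Omega_R$ cannot be captured at a rate better than $\cost_{\Omega,R}$, even with the help of $A$.

This one bound serves twice. It compares the fragments, and it shows that if $\Omega_R$ computes $A$, then many oracles compute each initial segment of $A$. A telescoping sum converts the latter into obedience (Lemma~\ref{lem:obey}), whether or not $A$ is c.e.

We quote only the basic theorems of Nies listed as Facts~\ref{fact:K} and~\ref{fact:imp}. The first of them is deep, but neither concerns fragments, and the proof in \cite{GMNT} relies on both as well. No result of \cite{GMNT} or \cite{GMN} is assumed.

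\smallskip
\noindent\emph{Sources of the ideas.}
The allocation in Lemma~\ref{lem:rate} is a hungry sets argument in the sense of \cite{HNS}. Quotas proportional to $\Omega_{n+1}-\Omega_n$, and the product with a test for the complementary fragment, come from \cite{GMN,GMNT}. Sorting oracles by their first error is taken from \cite[Lemma 3.2]{GMNT}, and for c.e.\ sets Lemma~\ref{lem:obey} is close to \cite[Section 5]{GMNT}. What we add is the separation of the argument into the two lemmas, the use of the first relative to $A$, and the direct proof of the second for all $K$-trivials.

\smallskip
\noindent\emph{ML-reducibility.}
Two other main results of \cite{GMNT}, on c.e.\ sets in ML-degrees and on smart sets, were ingredients of the earlier proof. We do not need them, but they take little extra work, so we prove them in Section~\ref{sec:ML}. There the arguments are streamlined forms of the original ones.

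\section{Definitions and quoted facts}\label{sec:defs}

Random means ML-random, and $\mu$ is the uniform measure on $2^\omega$. A number $m$ is identified with $\{0,\dots,m-1\}$. The symbols $\le^\times$ and $\le^+$ denote inequality up to a multiplicative and an additive constant. A \emph{Solovay test} is a uniformly c.e.\ sequence of open sets with summable measures; a random lies in only finitely many of them.

Fix a left-c.e.\ random real $\Omega\in(0,1)$, identified with its binary expansion, and a computable sequence of rationals $0\le\Omega_0<\Omega_1<\cdots$ converging to it.

The output $\Phi^Z_u$ of a Turing functional at stage $u$ is a binary string of length at most $u$, computable from $Z\uhr u$. These strings extend one another, and their union is $\Phi^Z$. We put $\Phi^{-1}[\sigma]=\{Z:\sigma\preceq\Phi^Z\}$, and define $\Phi_u^{-1}[\sigma]$ likewise.

\begin{definition}[\cite{NiesBook,NiesCost}]
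A \emph{cost function} is a computable $\cost\colon\NN^2\to[0,\infty)$ such that $\cost(n,s)$ is nonincreasing in $n$, nondecreasing in $s$, and zero for $n\ge s$. We require that $\limcost(n)=\lim_s\cost(n,s)$ be finite and tend to $0$.

Given a computable approximation $\seq{A_s}$ of $A$ by finite sets, let $n_s$ be the least number on which $A_s$ and $A_{s+1}$ differ. Expressions involving $n_s$ range over the $s$ with $A_s\ne A_{s+1}$. The \emph{total cost} of the approximation is $\sum_s\cost(n_s,s+1)$, and $A$ \emph{obeys} $\cost$ if it has an approximation of finite total cost. We write $\cost\to\dost$ if all sets obeying $\cost$ obey $\dost$.
\end{definition}

A set $A$ is \emph{$K$-trivial} if $K(A\uhr n)\le^+K(n)$, where $K$ is prefix-free complexity. We use this property only through the next fact. Let $\cost_\Omega(n,s)=\Omega_s-\Omega_n$ for $n<s$.

\begin{fact}[Nies]\label{fact:K}\
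\begin{itemize}
\item[(a)] If $A$ is $K$-trivial, then every random is random relative to $A$ \cite{NiesLow}.
\item[(b)] The $K$-trivial sets are exactly the sets obeying $\cost_\Omega$ \cite[Thm.\ 4.3]{NiesCost}.
\end{itemize}
\end{fact}

\begin{fact}[{\cite[Thm.\ 3.4]{NiesCost}}]\label{fact:imp}
If $\cost\to\dost$ and $\limcost$ is positive, then $\underline{\dost}\le^\times\limcost$.
\end{fact}

\begin{definition}[\cite{BGKNT}]
A \emph{$\cost$-test} is a uniformly c.e.\ sequence of open sets $V_0\supseteq V_1\supseteq\cdots$ with $\mu(V_n)\le^\times\limcost(n)$. It \emph{captures} the members of $\bigcap_nV_n$.
\end{definition}

The following connection is standard. We include its proof.

\begin{proposition}[{\cite[Prop.\ 4.2]{BGKNT}}]\label{prop:basic}
A random $Y$ that is captured by a $\cost$-test computes every set $A$ obeying $\cost$.
\end{proposition}

\begin{proof}
Enumerate the test so slowly that its clopen approximations satisfy $\mu(V_{n,s})\le^\times\cost(n,s)$. If $\seq{A_s}$ has finite total cost, the sets $V_{n_s,s+1}$ form a Solovay test, so $Y$ avoids them from some $s_0$ on. Given $n$, use $Y$ to find $t\ge s_0$ with $Y\in V_{m,t}$ for all $m\le n$. No $s\ge t$ has $n_s\le n$, so $A(n)=A_t(n)$.
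\end{proof}

\section{A test that captures a random must shrink slowly}\label{sec:rate}

\begin{lemma}\label{lem:rate}
Let $G_0\supseteq G_1\supseteq\cdots$ be uniformly $A$-c.e.\ open sets that all contain an $A$-random $Z$. Let $\seq{\alpha_n}$ be an $A$-computable nondecreasing sequence of rationals with finite limit $\alpha$. Then
\[
\alpha-\alpha_n\le^\times\mu(G_n).
\]
\end{lemma}

\begin{proof}
The idea is to let each $n$ claim unclaimed parts of $G_n$, up to a small quota. The point $Z$ is never claimed, and this can only be because every quota gets filled.

Choose $A$-computable dyadic rationals $w_n\ge\alpha_{n+1}-\alpha_n$ with finite sum. Using $A$, list pairs $(m_i,C_i)$, with $C_i$ clopen, such that $G_n=\bigcup\{C_i:m_i=n\}$. For a parameter $d$, give $n$ the quota $2^{-d}w_n$. At step $i$, the number $m_i$ claims a clopen set
\[
D_i\subseteq C_i\setminus\bigcup_{j<i}D_j
\]
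of the largest measure that keeps its total claim within its quota. This can be done effectively in $A$, since all the quantities are dyadic rationals.

The set $\bigcup_iD_i$ is $A$-c.e.\ open, uniformly in $d$, and has measure at most $2^{-d}\sum_nw_n$. So we can fix $d$ for which it omits $Z$. Given $n$, take $i$ with $m_i=n$ and $Z\in C_i$. The clopen set $C_i\setminus\bigcup_{j\le i}D_j$ contains $Z$, so it has positive measure. By the maximality of $D_i$, the quota of $n$ is full after step $i$.

The sets claimed by the numbers $m\ge n$ are disjoint subsets of $G_n$. Hence
\[
\mu(G_n)\ge2^{-d}\sum_{m\ge n}w_m\ge2^{-d}(\alpha-\alpha_n).\qedhere
\]
\end{proof}

Our first application is to the sets
\begin{equation}\label{eq:J}
J_n=\{Z:\Omega_n<0.Z<2\Omega-\Omega_n\}.
\end{equation}
They are nested, uniformly c.e.\ and open, they contain $\Omega$, and $\mu(J_n)\le2(\Omega-\Omega_n)$. So the lemma gives a relativised form of the Ku\v cera--Slaman theorem \cite{KS}; compare also \cite[Lemma 2.5]{BD}.

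\begin{corollary}\label{cor:KS}
If $\Omega$ is $A$-random and $\seq{\alpha_n}$ is as in Lemma~\ref{lem:rate}, then $\alpha-\alpha_n\le^\times\Omega-\Omega_n$. \qed
\end{corollary}

\section{The \texorpdfstring{$K$}{K}-trivial sets computed by a fragment of \texorpdfstring{$\Omega$}{Omega}}\label{sec:main}

For infinite $R\subseteq\NN$, let $Z_R$ list the bits of $Z$ at the positions in $R$, in order. Put
\[
k(n)=\lfloor-\log_2(\Omega-\Omega_n)\rfloor,\qquad
k_s(n)=\lfloor-\log_2(\Omega_s-\Omega_n)\rfloor\quad(n<s).
\]

\begin{definition}[\cite{GMNT}]
For $R$ infinite and computable, and $n<s$, let $\cost_{\Omega,R}(n,s)=2^{-|R\cap k_s(n)|}$. Thus $\limcost_{\Omega,R}(n)=2^{-|R\cap k(n)|}$.
\end{definition}

This cost function gives the best rate at which $\Omega_R$ can be captured. Part (a) below is \cite[Prop.\ 6.5]{GMNT}, and part (b) is the matching lower bound.

\begin{proposition}\label{prop:exact}
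Let $R$ be infinite and computable.
\begin{itemize}
\item[(a)] Some $\cost_{\Omega,R}$-test captures $\Omega_R$.
\item[(b)] If $\Omega$ is $A$-random, and $H_0\supseteq H_1\supseteq\cdots$ are uniformly $A$-c.e.\ open sets containing $\Omega_R$, then $\limcost_{\Omega,R}(n)\le^\times\mu(H_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
The open interval in \eqref{eq:J} has length at most $2\cdot2^{-k(n)}$. So the members of $J_n$ have at most three initial segments of length $k(n)$ between them.

(a) The sets $\{Z_R:Z\in J_n\}$ are nested, uniformly c.e.\ and open. They contain $\Omega_R$ and have measure at most $3\cdot2^{-|R\cap k(n)|}$.

(b) Let $G_n$ consist of those $Z$ such that $Z_R\in H_n$ and $Z$ agrees outside $R$ with some member of $J_n$. These sets are nested, uniformly $A$-c.e.\ and open, and they contain $\Omega$. The two conditions on $Z$ concern disjoint sets of bits, so they are independent. By Lemma~\ref{lem:rate},
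\[
2^{-k(n)-1}<\Omega-\Omega_n\le^\times\mu(G_n)\le3\cdot2^{-(k(n)-|R\cap k(n)|)}\,\mu(H_n).
\]
Cancelling $2^{-k(n)}$ and rearranging gives the bound.
\end{proof}

We can now state the main theorem.

\begin{theorem}[{\cite[Thms.\ 6.6 and 7.1]{GMNT}}]\label{thm:main}
Let $R$ and $S$ be infinite computable sets. A set obeys $\cost_{\Omega,R}$ if and only if it is $K$-trivial and computable from $\Omega_R$. Moreover, these conditions are equivalent:
\begin{itemize}
\item[(i)] $\Omega_R$ computes every $K$-trivial that $\Omega_S$ computes;
\item[(ii)] some $\cost_{\Omega,S}$-test captures $\Omega_R$;
\item[(iii)] $|S\cap m|\le^+|R\cap m|$;
\item[(iv)] $\cost_{\Omega,S}\to\cost_{\Omega,R}$.
\end{itemize}
\end{theorem}

We need one more lemma, which is proved in the next section. It says that a $K$-trivial set can afford to pay, for a change at $n$, the probability that an oracle computes it up to and including $n$.

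\begin{lemma}\label{lem:obey}
Let $A$ be $K$-trivial, and suppose that $A=\Phi^Y$ for some $Y$. Then $A$ obeys every cost function $\cost$ such that $\limcost(n)\le^\times\mu(\Phi^{-1}[A\uhr(n+1)])$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:obey}]
Suppose that $A$ obeys $\cost_{\Omega,R}$. Since $\cost_{\Omega,R}\ge\cost_\Omega$, it is $K$-trivial by Fact~\ref{fact:K}(b). Propositions~\ref{prop:basic} and~\ref{prop:exact}(a) give $A\leT\Omega_R$.

Conversely, let $A=\Phi^{\Omega_R}$ be $K$-trivial. Then $\Omega$ is $A$-random by Fact~\ref{fact:K}(a), so Proposition~\ref{prop:exact}(b) applies to $H_n=\Phi^{-1}[A\uhr(n+1)]$. By Lemma~\ref{lem:obey}, $A$ obeys $\cost_{\Omega,R}$.

\smallskip
(i)$\leftrightarrow$(iv) Apply what we have just proved to both $R$ and $S$.

\smallskip
(iv)$\to$(ii) By Fact~\ref{fact:imp}, $\limcost_{\Omega,R}\le^\times\limcost_{\Omega,S}$. So the test in Proposition~\ref{prop:exact}(a) is a $\cost_{\Omega,S}$-test.

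\smallskip
(ii)$\to$(iii) Proposition~\ref{prop:exact}(b), with $A=\emptyset$, gives $\limcost_{\Omega,R}\le^\times\limcost_{\Omega,S}$. This is (iii) for the numbers $m$ of the form $k(n)$. Corollary~\ref{cor:KS}, with $\alpha_0=0$ and $\alpha_{n+1}=\Omega_n$, gives $\Omega-\Omega_n\le^\times\Omega-\Omega_{n+1}$, that is, $k(n+1)\le^+k(n)$. As $k(n)\to\infty$, every $m$ is within a fixed distance of some $k(n)$, and (iii) follows.

\smallskip
(iii)$\to$(iv) By (iii), $\cost_{\Omega,R}(n,s)\le^\times\cost_{\Omega,S}(n,s)$ for all $n$ and $s$.
\end{proof}

\begin{remark}
The more general \cite[Lemma 6.9]{GMNT} follows in the same way. Let $R$ also be co-infinite, let $X\oplus Y$ be random, and let a $\cost_{\Omega,\NN\setminus R}$-test $\seq{U_n}$ capture $X$. If $A=\Phi^Y$ is $K$-trivial, then Lemma~\ref{lem:rate} applies to the sets $U_n\times\Phi^{-1}[A\uhr(n+1)]$. The same cancellation and Lemma~\ref{lem:obey} show that $A$ obeys $\cost_{\Omega,R}$.
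\end{remark}

\section{Proof of Lemma~\ref{lem:obey}}\label{sec:obey}

We first explain the idea. Call an oracle \emph{wrong} if its current output disagrees with the current approximation of $A$. When the least change in the approximation is at $n$, the oracles that computed its first $n+1$ bits become wrong, and their measure pays for the change. If wrong oracles stayed wrong, the total payment would be at most $1$. Some of them do recover, but only those whose first error was at $n$ or later. Their measure is $O(\Omega-\Omega_n)$, a cost that $A$ is already known to afford.

\smallskip
\noindent\emph{Late errors are rare.}
For a set $B$, let $e_u(B,n)$ be the measure of the set of $Z$ such that $\Phi_u^Z$ disagrees with $B$, and the first disagreement is at a position $\ge n$. This is a rational in $[0,1]$, computable from $n$ and $B\uhr u$. It is nondecreasing in $u$, and it is zero for $u\le n$.

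The sequence $\alpha_u=e_u(A,0)$ is $A$-computable and nondecreasing; let $\alpha$ be its limit. An oracle whose first disagreement with $A$ is at a position $\ge n$ shows no disagreement at stage $n$. Hence $e_u(A,n)\le\alpha-\alpha_n$ for all $u$ and $n$. By Fact~\ref{fact:K}(a), Corollary~\ref{cor:KS} and the hypothesis on $\cost$, there is an integer $C$ such that, for all $u$ and~$n$,
\begin{equation}\label{eq:limit}
\limcost(n)<C\mu(\Phi^{-1}[A\uhr(n+1)])
\qquad\text{and}\qquad
e_u(A,n)<C(\Omega-\Omega_n).
\end{equation}
The inequalities can be made strict because both right-hand sides are positive.

\smallskip
\noindent\emph{The approximation.}
By Fact~\ref{fact:K}(b), $A$ has an approximation $\seq{B_t}$ of finite total $\cost_\Omega$-cost. We speed it up until \eqref{eq:limit} becomes visible, much as in \cite[Prop.\ 2.3]{GMN}. Choose increasing computable functions $u$ and $t$, with $s<u(s)<t(s)$, such that the sets $A_s=B_{t(s)}$ satisfy
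\begin{align}
\cost(n,s+1)&<C\mu\big(\Phi_{u(s)}^{-1}[A_s\uhr(n+1)]\big)&&\text{for all }n\le s,\label{eq:pay}\\
e_{u(s)}(A_s,n)&\le C\cost_\Omega(n,t(s))&&\text{for all }n<u(s).\label{eq:late}
\end{align}
Suitable values exist by \eqref{eq:limit}. First take $u(s)$ so large that \eqref{eq:pay} holds with $A$ in place of $A_s$. Then every sufficiently large $t(s)$ gives $A_s\uhr u(s)=A\uhr u(s)$ and \eqref{eq:late}. The conditions are c.e., so a search through pairs finds such values. Note that \eqref{eq:late} also holds for $n\ge u(s)$, where its left side is zero.

\smallskip
\noindent\emph{The total cost.}
If $A_s\ne A_{s+1}$, with least difference $n_s$, put
\[
p_s=\mu\big(\Phi_{u(s)}^{-1}[A_s\uhr(n_s+1)]\big),\qquad r_s=e_{u(s)}(A_s,n_s).
\]
Otherwise put $p_s=r_s=0$. In the first case $\seq{B_t}$ changes on $n_s$ at some stage in $(t(s),t(s+1)]$, and pays at least $\cost_\Omega(n_s,t(s))$ at that stage. These intervals are disjoint, so by \eqref{eq:late},
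\begin{equation}\label{eq:recover}
\sum_sr_s\le C\sum_s\cost_\Omega(n_s,t(s))<\infty.
\end{equation}

Let $\varepsilon_s=e_{u(s)}(A_s,0)$ be the measure of the oracles that are wrong at step $s$. Then
\begin{equation}\label{eq:step}
\varepsilon_{s+1}\ge\varepsilon_s-r_s+p_s.
\end{equation}
This is clear if $A_s=A_{s+1}$. Otherwise, consider the outputs at stage $u(s)$. The oracles whose output disagrees with $A_s$ below $n_s$ have measure $\varepsilon_s-r_s$. Those whose output extends $A_s\uhr(n_s+1)$ have measure $p_s$. The two classes are disjoint, and the outputs in both disagree with $A_{s+1}$. This proves \eqref{eq:step}.

Since $0\le\varepsilon_s\le1$, summing \eqref{eq:step} gives $\sum_sp_s\le1+\sum_sr_s$. Using \eqref{eq:pay}, and $\cost(n,s+1)=0$ for $n>s$, we conclude that
\[
\sum_s\cost(n_s,s+1)\le C\sum_sp_s<\infty.
\]
This proves Lemma~\ref{lem:obey}, and with it Theorem~\ref{thm:main}. \qed

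\section{Two theorems on ML-reducibility}\label{sec:ML}

Following \cite{BGKNT}, write $A\le_\ML B$ if all randoms that compute $B$ compute $A$. Fix a functional $\Upsilon$ with $\Upsilon^{0^e1Z}=\Phi_e^Z$, where $\seq{\Phi_e}$ lists the Turing functionals.

\smallskip
\noindent\emph{C.e.\ sets in ML-degrees.}
The next proof uses the Solovay test and the change set of \cite{GMNT}. There, the test is bounded by designing an oracle machine and applying the Main Lemma of the golden run \cite[5.5.1]{NiesBook}; see also \cite[Section 5]{Blog}. Here the bound is \eqref{eq:recover}.

\begin{theorem}[{\cite[Thm.\ 3.1]{GMNT}}]
Each $K$-trivial set $A$ is computable from a c.e.\ $K$-trivial set $D$ with $D\equiv_\ML A$.
\end{theorem}

\begin{proof}
Take the approximation $\seq{A_s}$ of Section~\ref{sec:obey} for $\Phi=\Upsilon$ and $\cost=0$. Enumerate $\seq{n,j}$ into $D$ when $A_s(n)$ changes for the $j$th time, where pairs are coded so that $\seq{n,j}\ge n$. Then $A\leT D$. The numbers entering $D$ at stage $s+1$ are at least $n_s$, and $s+1\le t(s)$. So $D$ obeys $\cost_\Omega$ by \eqref{eq:recover}, and is $K$-trivial.

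It remains to show that a random $Y$ computing $A$ computes $D$. After adding a prefix to $Y$, we may assume that $\Upsilon^Y=A$. The set
\[
T_s=\Upsilon_{u(s)}^{-1}[A_{s+1}\uhr(n_s+1)]
\]
has measure at most $r_s$. By \eqref{eq:recover} these sets form a Solovay test, so $Y$ avoids them from some $s_0$ on. Given $n$, use $Y$ to find $s_1\ge s_0$ with $|\Upsilon^Y_{u(s_1)}|\ge n$. Then $A_s\uhr n=A\uhr n$ for all $s\ge s_1$. Otherwise the last counterexample $s$ would have $n_s<n$ and $A_{s+1}\uhr n=A\uhr n\preceq\Upsilon^Y_{u(s)}$, putting $Y$ in $T_s$. So $Y$ can count the changes of each bit, and $D\leT Y$.
\end{proof}

\noindent\emph{Smart sets.}
A $K$-trivial set obeying $\cost$ is \emph{smart for $\cost$} if the randoms that compute it are exactly those captured by $\cost$-tests. By Proposition~\ref{prop:basic}, such a set is $\le_\ML$-above all sets obeying $\cost$. The construction below is that of \cite{BGKNT,GMNT}, with a simpler rule for acting: it looks only at the oracles that are currently correct.

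\begin{theorem}[{\cite[Thm.\ 4.3]{GMNT}}]
If $\cost\to\cost_\Omega$, then some c.e.\ set $A$, obtained uniformly from $\cost$, is smart for $\cost$.
\end{theorem}

\begin{proof}
Fix computable rationals $q(k,s)$ with $2^{-k}\le q(k,s)-\cost(k,s+1)\le2^{1-k}$. Start with $A_0=\emptyset$. At stage $s$, let
\[
E_s=\{Z:\Upsilon_s^Z(x)=0\text{ for some }x\in A_s\},\qquad
V_{k,s}=\Upsilon_s^{-1}[A_s\uhr2^{k+1}]\setminus E_s.
\]
The least $k\le s$ with $\mu(V_{k,s})>q(k,s)$, if there is one, \emph{acts}: it puts the least element of $[2^k,2^{k+1})\setminus A_s$ into $A_{s+1}$.

The sets $E_s$ increase, and when $k$ acts we have $V_{k,s}\subseteq E_{s+1}\setminus E_s$. So each action of $k$ raises $\mu(E_s)$ by more than $2^{-k}+\cost(k,s+1)$. It follows that $k$ acts fewer than $2^k$ times, so an element is always available. It also follows that the total $\cost$-cost is at most $1$. Hence $A$ obeys $\cost$, and is $K$-trivial.

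The sets $U_k=\bigcup_{t\ge k}V_{k,t}$ are nested and contain every $Z$ with $\Upsilon^Z=A$. For $k\le t\le s$ we have $V_{k,t}\subseteq V_{k,s}\cup(E_s\setminus E_k)$, because a change of $A$ below $2^{k+1}$ between stages $t$ and $s$ puts $V_{k,t}$ into $E_s$. For large $s$ no $j\le k$ acts, so $\mu(V_{k,s})\le q(k,s)$. Let $\alpha_k=\mu(E_k)-2^{1-k}$ and $\alpha=\lim_k\alpha_k$. Then
\[
\mu(U_k)\le\limcost(k)+(\alpha-\alpha_k)\le^\times\limcost(k)+(\Omega-\Omega_k)\le^\times\limcost(k),
\]
by Corollary~\ref{cor:KS} and Fact~\ref{fact:imp}. (Here $\limcost$ is positive, since otherwise every $\Delta^0_2$ set would obey $\cost$.) So if $\Phi_e^Y=A$, the sets $\{Z:0^e1Z\in U_k\}$ form a $\cost$-test capturing $Y$. The converse, for random $Y$, is Proposition~\ref{prop:basic}.
\end{proof}

\end{document}
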